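\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newenvironment{pf}{\proof[\proofname]}{\endproof}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\newcommand{\rs}[1]{Section~\ref{S:#1}}
\newcommand{\rl}[1]{Lemma~\ref{L:#1}}
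\newcommand{\rp}[1]{Proposition~\ref{P:#1}}
\newcommand{\re}[1]{(\ref{e:#1})}
\newcommand{\rc}[1]{Corollary~\ref{C:#1}}
\newcommand{\rt}[1]{Theorem~\ref{T:#1}}

\begin{document}

\title{Resultant and log canonical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Consider the resultant of $n+1$ forms of degrees
$d_0\leq\dots\leq d_n$ on $\PP^n$. We show that its log canonical
threshold equals $\binom{n+d_0}{n}/(d_1\cdots d_n)$ whenever
$d_1\geq d_0+n$. For arbitrary degrees, and on any smooth projective
variety, we find the threshold up to a factor $1+O(1/d_0)$. In
particular, for forms of one large degree it tends to $1/n!$, whatever
the variety. The resultant is the denominator of the toric residue. We
also show that the residue is much less singular than its denominator
suggests: it is locally in $L^r$ for every $r<2$.
\end{abstract}

\maketitle

\section*{Introduction}

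The toric residue of Cox \cite{Cox} and of Cattani, Cox, and Dickenstein
\cite{CCD} is attached to $n+1$ polynomials without common zeros on an
$n$-dimensional toric variety. Soprounov \cite{S} identified it, for
monomials, with the degree of a map of spheres, and Khetan and Soprounov
\cite{KS} used this to construct elements of residue one. When the
coefficients vary, the residue is a rational function whose denominator
is the resultant \cite{CDS}. So to understand how the residue degenerates
one has to know how singular the resultant hypersurface is.

The basic measure of the singularities of a polynomial $R$ is its log
canonical threshold $\lct(R)$, the supremum of those $c$ for which
$|R|^{-2c}$ is locally integrable \cite{Ko}. It controls how often $R$ is
small, and how often it is divisible by a high power of a prime. For
resultants in one variable such questions can be studied through the
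factorization into linear forms (see \cite{BBG}). For linear forms the
resultant is a determinant and its threshold is $1$. We know of no earlier
computation of the threshold for resultants of general degrees in several
variables. For $n+1$ forms of degree $d$ on $\PP^n$ the standard estimates
by multiplicity only place it between $1/((n+1)d^n)$ and
$\binom{n+d}{n}/d^n$.

Let $R$ be the resultant of forms of degrees $d_0\leq\dots\leq d_n$ on
$\PP^n$. We prove that
$$\frac{d_0^{\,n}}{n!\,d_1\cdots d_n}\ \leq\ \lct(R)\ \leq\
\frac{1}{d_1\cdots d_n}\binom{n+d_0}{n},$$
and that the upper bound is the exact value as soon as $d_1\geq d_0+n$
(\rt{main2}). The same asymptotics holds on every smooth projective
variety, and so does an exact formula when $d_1$ is large (\rt{main1}).
In particular, the thresholds of the Chow forms of the Veronese images of
any smooth $n$-fold tend to $1/n!$. This includes the sparse resultants of
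the dilates of a smooth polytope. As an application we find the exponent
of the probability that the resultant of a random integer system is
divisible by $p^m$ (\rc{padic}).

The proof has two parts. First we differentiate the roots of $n$ of the
equations along a degeneration. This bounds the log discrepancy of the
degeneration by the number of conditions that the roots, taken with
weights, impose on polynomials (\rt{weights}). The step is a valuative
form of a classical equisingularity argument (compare \cite{T}). Then we
count these conditions, allowing the roots to collide in an arbitrary way
(\rt{frobenius}). The count is a relative of Lech's inequality between
multiplicity and colength (see \cite{L}, \cite{MaS}). To obtain it we pass
to characteristic $p$, where the Frobenius map turns conditions at points
into conditions on jets, as in the work of Musta\c t\u a and Schwede
\cite{MS}. We count the latter by leading terms, in the manner of
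Okounkov and Witt Nystr\"om (see \cite{WN}), using the equations
themselves as local coordinates.

The exact value of the threshold for $d_1<d_0+n$ remains open in general.
In the final section we return to toric residues and show that, for any
big semiample degrees, their poles are no worse than logarithmic
(\rt{residue}).

\section{Lattices and derivations}\label{S:lattices}

\subsection{Index of lattices}
Let $K$ be a field with a discrete valuation $v:K^*\to\Q$ and valuation
ring $\fo$. We write $\pi^a$ for an element of valuation $a$, and
normalize lengths so that $\fo/\pi^a\fo$ has length $a$. A {\it lattice}
in a finite-dimensional $K$-vector space $W$ is the $\fo$-span of a basis.

\begin{Def} The {\it index} of two lattices $\La,\La'\subset W$ is
$[\La:\La']=v(\det T)$, where $T$ is any linear map with $T\La=\La'$.
\end{Def}

We have $[\La:\La'']=[\La:\La']+[\La':\La'']$. If $\La'\subset\La$ the
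index is the length of $\La/\La'$. Given a filtration
$W=W^0\supset W^1\supset\dots\supset 0$, let $\gr_i\La$ be the image of
$\La\cap W^i$ in $W^i/W^{i+1}$. Choosing bases adapted to the filtration
we get
\begin{equation}\label{e:graded}
[\La:\La']=\sum_i\,[\gr_i\La:\gr_i\La'].
\end{equation}

\subsection{Log discrepancy}
Let $V$ be a finite-dimensional vector space over an algebraically closed
field $\kk$.

\begin{Def} A {\it divisor over $V$} is a prime divisor $E$ on a smooth
variety $Y$ with a generically \'etale morphism $\rho:Y\to V$. Its {\it
log discrepancy} $A(E)$ is one plus the order along $E$ of the Jacobian
of $\rho$.
\end{Def}

Let $\kk=\C$, let $Q\neq 0$ be a rational function on $V$, and let $c>0$.
Then $|Q|^{2c}$ is locally integrable if and only if
$A(E)+c\ord_EQ>0$ for all prime divisors $E$ on a log resolution of the
zeros and poles of $Q$. For a polynomial $R$ one has
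\begin{equation}\label{e:lct}
\lct(R)=\min_E\frac{A(E)}{\ord_ER},
\end{equation}
where $E$ runs over the divisors with $\rho$ birational and $\ord_ER>0$
(see \cite{Ko}).

\begin{Prop}\label{P:derivations} Let $E$ be a divisor over $V$, and $K_0$
the completion of $\kk(Y)$ with respect to $v=\ord_E$. Let $K$ be a finite
Galois extension of $K_0$ whose degree is invertible in $\kk$. Denote by
$F\in V\otimes\fo$ the point defined by $\rho$. Then there are
$\kk$-derivations $\p_1,\dots,\p_{\dim V}$ of $K$ such that
\begin{enumerate}
\item $v(\p_ja)\geq v(a)$ for all $a\in K$,
\item the vectors $\p_jF$ span a lattice $\Theta\subset V\otimes\fo$ of
index $A(E)$.
\end{enumerate}
\end{Prop}

\begin{pf} Choose \'etale coordinates $y_j$ at the generic point of $E$
such that $E=\{y_1=0\}$. Put $\p_1=y_1\,\p/\p y_1$ and $\p_j=\p/\p y_j$
for $j>1$. Then (2) is the definition of $A(E)$.

Property (1) says that a derivation preserves the valuation ring and its
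maximal ideal. It holds on $\kk(Y)$ and, by continuity, on $K_0$. The
derivations extend uniquely to $K$. The extension is tame, so
$K=K_1(t)$, where $K_1/K_0$ is unramified and $t^e$ is a uniformizer of
$K_1$, with $e$ invertible in $\kk$. The valuation ring $\fo_1$ of $K_1$
is \'etale over that of $K_0$, so (1) holds on $K_1$. Finally,
$\fo=\fo_1[t]$ and $\p_jt/t=\p_j(t^e)/(et^e)\in\fo_1$.
\end{pf}

\section{Resultant}\label{S:resultant}

Let $X$ be a smooth irreducible projective variety over $\kk$ of
dimension $n\geq 1$, with a very ample line bundle $\cO(1)$. Put
$$S_e=H^0(X,\cO(e)),\qquad N_e=\dim S_e,\qquad S=\bigoplus_{e\geq 0}S_e.$$
Fix degrees $1\leq d_0\leq\dots\leq d_n$ and let
$V=S_{d_0}\oplus\dots\oplus S_{d_n}$. The {\it resultant} $R$ is the
irreducible polynomial on $V$ that vanishes on the systems with a common
zero. It is homogeneous in the first form, of degree
$$D=d_1\cdots d_n\deg X.$$
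We use the letter $R$ for resultants of other degrees as well. When we
write $X=\PP^n$ we mean that $\cO(1)$ is the hyperplane bundle.

We need two classical facts, the formulas of Cayley and of Poisson (see
\cite{GKZ}, Chapters 3 and 13, and \cite{J}, \cite{KM} for arbitrary
characteristic). The first says that $R$ is the determinant of the Koszul
complex in any large degree. Thus, if $G_0,\dots,G_n\in S\otimes\fo$ are
forms with no common zero on $X_K$, then
\begin{equation}\label{e:cayley}
v(R(G))=\sum_i(-1)^i\operatorname{length}H_i(G;S\otimes\fo)_m
\qquad\text{for }m\gg 0.
\end{equation}
The second is stated in \re{poisson} below.

\subsection{Roots over a valued field}\label{S:roots}
For the rest of this section and in \rs{count} we fix a divisor $E$ over
$V$, and assume that the characteristic of $\kk$ is zero or greater
than~$D$. The point $F=(F_0,\dots,F_n)$ is generic in $V$, so
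$$\Ga=\{F_1=\dots=F_n=0\}$$
consists of $D$ simple points. Let $K$ be their splitting field over
$K_0$. Its degree divides $D!$, so \rp{derivations} applies.

Every $\xi\in\Ga$ extends to an $\fo$-point of $X$. We call the image of
the closed point the {\it center} of $\xi$. Choose $w\in S_1$ that
vanishes at none of the centers. For $s\in S_e\otimes K$ we denote by
$s(\xi)$ the value of $s/w^e$ at $\xi$. We also put $f_i=F_i/w^{d_i}$ and
$C=R(w,F_1,\dots,F_n)\in\fo$. The Poisson formula gives
\begin{equation}\label{e:poisson}
\ord_ER=d_0\,v(C)+\sum_{\xi\in\Ga}v(f_0(\xi)).
\end{equation}

Near the center of $\xi$ choose \'etale coordinates $z_1,\dots,z_n$
defined over $\kk$, and put $u_j=z_j-z_j(\xi)$. For
$s\in S_e\otimes\fo$ the {\it expansion of $s$ at $\xi$} is the Taylor
series of $s/w^e$. It lies in $\fo[[u_1,\dots,u_n]]$. Let
$$J(\xi)=\det\left(\frac{\p f_i}{\p z_j}(\xi)\right)_{1\leq i,j\leq n}.$$
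This is a non-zero element of $\fo$.

\subsection{Weighted Hilbert function}

\begin{Def} A {\it weight} is a non-negative function
$g:\Ga\to v(K^*)$. Put
$$\La_e(g)=\{s\in S_e\otimes\fo\ |\ v(s(\xi))\geq g(\xi)
\text{ for all }\xi\in\Ga\}.$$
The {\it weighted Hilbert function} is
$h_e(g)=[S_e\otimes\fo:\La_e(g)]$.
\end{Def}

\begin{Lemma}\label{L:monotone} For every weight $g$ and every $e\geq 0$
\begin{enumerate}
\item $h_e(g)\leq h_{e+1}(g)$,
\item if $X=\PP^n$ then $h_{e+1}(g)/N_{e+1}\leq h_e(g)/N_e$.
\end{enumerate}
\end{Lemma}

\begin{pf} (1) Multiplication by $w$ embeds $(S_e\otimes\fo)/\La_e(g)$
into $(S_{e+1}\otimes\fo)/\La_{e+1}(g)$.

(2) Order the monomials lexicographically. Let $\gamma(a)$ be the least
valuation of the leading coefficient of an element of $\La_{|a|}(g)$ with
leading monomial $x^a$. By \re{graded}, $h_e(g)=\sum_{|a|=e}\gamma(a)$.
Since $x_i\La_e(g)\subset\La_{e+1}(g)$, we have
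$\gamma(a+\epsilon_i)\leq\gamma(a)$, where $\epsilon_i$ is the $i$-th unit
vector. Therefore
$$h_{e+1}(g)=\sum_{|a|=e}\sum_{i=0}^n\frac{a_i+1}{e+1}\,
\gamma(a+\epsilon_i)\leq\frac{e+n+1}{e+1}\,h_e(g)
=\frac{N_{e+1}}{N_e}\,h_e(g).$$
\end{pf}

The next theorem bounds the log discrepancy in terms of this function.

\begin{Th}\label{T:weights} There are weights $g_0,\dots,g_n$ such that
$$A(E)\geq\sum_{i=0}^nh_{d_0}(g_i)\qquad\text{and}\qquad
\sum_{i=0}^ng_i(\xi)=v(f_0(\xi))+v(J(\xi))\quad\text{for all }\xi\in\Ga.$$
\end{Th}

\begin{pf} Let $\p$ be one of the derivations of \rp{derivations}, acting
on the coefficients of the $F_i$. By the chain rule
\begin{equation}\label{e:chain}
(\p F_i)(\xi)=\p\big(f_i(\xi)\big)-
\sum_{j=1}^n\frac{\p f_i}{\p z_j}(\xi)\,\p\big(z_j(\xi)\big),
\qquad 0\leq i\leq n.
\end{equation}
Here $\p(z_j(\xi))\in\fo$ and $\p(f_0(\xi))\in f_0(\xi)\fo$, while
$f_i(\xi)=0$ for $i\geq 1$. Hence evaluation at $\xi$ maps $\Theta$ into
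the lattice $L_\xi\subset\fo^{n+1}$ spanned by
$$(f_0(\xi),0,\dots,0)\qquad\text{and}\qquad
\Big(\frac{\p f_0}{\p z_j}(\xi),\dots,\frac{\p f_n}{\p z_j}(\xi)\Big),
\quad 1\leq j\leq n.$$
Its index in $\fo^{n+1}$ is $v(f_0(\xi))+v(J(\xi))$.

Filter both $K^{n+1}$ and $V\otimes K$ by the subspaces on which the
components $0,\dots,i-1$ vanish. Define $g_i$ by
$\gr_iL_\xi=\pi^{g_i(\xi)}\fo$. The second assertion follows from
\re{graded}. Also $\gr_i\Theta\subset\La_{d_i}(g_i)$, so by \re{graded}
and \rl{monotone}
$$A(E)=\sum_{i=0}^n[S_{d_i}\otimes\fo:\gr_i\Theta]
\geq\sum_{i=0}^nh_{d_i}(g_i)\geq\sum_{i=0}^nh_{d_0}(g_i).$$
\end{pf}

\section{Counting conditions}\label{S:count}

In this section we bound $h_e(g)$ from below. Roots that collide impose
fewer conditions, and we must show that the loss is at most one
$(n+1)$-st of the valuation of the Jacobian. For a weight $g$ and an
integer $k$ put
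$$B_k(g)=\sum_{\xi\in\Ga}g(\xi)+
\frac{1}{n+1}\Big(k\,v(C)-\sum_{\xi\in\Ga}v(J(\xi))\Big).$$

\subsection{Conditions on jets}
We start with an asymptotic count. The implied constants below may depend
on everything except $q$ and $m$.

\begin{Prop}\label{P:jets} Let $g$ be a weight and $1\leq k\leq d_1$. For
an integer $q\geq 1$ let $\La^{(q)}$ be the lattice of all
$s\in S_{kq}\otimes\fo$ such that, for every $\xi\in\Ga$, the terms of
degree less than $q$ in the expansion of $s$ at $\xi$ are divisible by
$\pi^{qg(\xi)}$. Then
$$[S_{kq}\otimes\fo:\La^{(q)}]\ \geq\
\frac{k^n}{n!\,d_1\cdots d_n}\,B_k(g)\,q^{n+1}-O(q^n).$$
\end{Prop}

\begin{pf} We compare both lattices with a third one. The forms
$w,F_1,\dots,F_n$ have no common zero on $X_K$, so $S\otimes K$ is a
finite module over $K[w,F_1,\dots,F_n]$. Choose finitely many homogeneous
generators in $S\otimes\fo$, including $1$. Let $M$ be the
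$\fo[w,F_1,\dots,F_n]$-module they generate. Each $M_m$ is a lattice
contained in $S_m\otimes\fo$. There is a constant $c$ such that each of
the finitely many generators of the algebra $S$ multiplies $M$ into
$\pi^{-c}M$. Hence
\begin{equation}\label{e:linear}
S_m\otimes\fo\subset\pi^{-cm}M_m.
\end{equation}

{\it Step 1.} Let $I(m)=[S_m\otimes\fo:M_m]$. The Koszul homology of
$w,F_1,\dots,F_n$ on $M$ is finite over $\fo$, so it vanishes in large
degrees. Therefore \re{cayley} computes the Euler characteristic of the
Koszul complex on $(S\otimes\fo)/M$ in large degrees. This means that
$$(1-z)\prod_{i=1}^n(1-z^{d_i})\sum_{m\geq 0}I(m)z^m-\frac{v(C)}{1-z}$$
is a polynomial in $z$. It follows that
\begin{equation}\label{e:content}
I(m)=\frac{v(C)\,m^{n+1}}{(n+1)!\,d_1\cdots d_n}+O(m^n).
\end{equation}

{\it Step 2.} Put $m=kq$. Order $\Z_{\geq 0}^n$ first by total degree and
then lexicographically, in such a way that $\epsilon_1<\dots<\epsilon_n$.
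This order is compatible with addition. Since $J(\xi)\neq 0$, the
expansion of $s\in S_m\otimes K$ at $\xi$ can be rewritten as a power
series in $f_1,\dots,f_n$. Let $W^\alpha$ be the space of those $s$ for
which, at every $\xi$, this series has no terms $f^\beta$ with
$\beta<\alpha$. These spaces filter $S_m\otimes K$, and the coefficients
of $f^\alpha$ embed the $\alpha$-th quotient into $K^\Ga$.

Fix $m_0\geq 1$ such that $S_{m_0}\otimes K\to K^\Ga$ is onto. Let
$L\subset K^\Ga$ be the image of $M_{m_0}$, and let
$$P=\{\alpha\in\Z_{\geq 0}^n\ |\
d_1\alpha_1+\dots+d_n\alpha_n\leq m-m_0\}.$$
For $\alpha\in P$ the lattice $M_m$ contains $w^aF^\alpha M_{m_0}$ for a
suitable $a\geq 0$, where $F^\alpha=F_1^{\alpha_1}\cdots F_n^{\alpha_n}$.
Thus
\begin{equation}\label{e:lower}
\gr_\alpha M_m\supset L\qquad\text{for }\alpha\in P.
\end{equation}
Because $k\leq d_1$, we have $|\alpha|<q$ on $P$. The set $P$ consists of
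the lattice points of a simplex, and the coordinates of the barycenter of
this simplex are at most $q/(n+1)$. So
\begin{equation}\label{e:simplex}
|P|=\frac{m^n}{n!\,d_1\cdots d_n}+O(q^{n-1}),\qquad
\sum_{\alpha\in P}\alpha_i\leq\frac{q\,|P|}{n+1}+O(q^n).
\end{equation}

{\it Step 3.} Fix $\xi$, and let $y_i$ be the linear part of the expansion
of $f_i$ at $\xi$, $1\leq i\leq n$. The lattice
$\fo u_1+\dots+\fo u_n$ has a basis of the form
$$u_i'=a_iy_i+\sum_{j>i}a_{ij}y_j,\qquad 1\leq i\leq n.$$
Put $\lambda_i(\xi)=-v(a_i)$. Then $\lambda_i(\xi)\geq 0$, since $y_i$
belongs to the lattice, and $\sum_i\lambda_i(\xi)=v(J(\xi))$.

Let $s\in\La^{(q)}\cap W^\alpha$ with $\alpha\in P$. The expansion of $s$
at $\xi$ has no terms of degree less than $|\alpha|$. Its part of degree
$|\alpha|$ is $\sum c_\beta(u')^\beta$ with $v(c_\beta)\geq qg(\xi)$. Now
$(u')^\beta$ equals $a^\beta y^\beta$ plus later monomials in $y$. Hence
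$c_\beta=0$ for $\beta<\alpha$, and the coefficient of $f^\alpha$ in $s$
is $c_\alpha a^\alpha$. Its valuation is at least
$qg(\xi)-\langle\alpha,\lambda(\xi)\rangle$. Together with \re{lower} this
gives
$$[\gr_\alpha M_m:\gr_\alpha\La^{(q)}]\geq
\sum_{\xi\in\Ga}\big(qg(\xi)-\langle\alpha,\lambda(\xi)\rangle\big)
-[\fo^\Ga:L]\qquad\text{for }\alpha\in P.$$

{\it Step 4.} By \re{lower} the quotients with $\alpha\notin P$ have total
dimension $N_m-D|P|$, which is $O(q^{n-1})$ by \re{simplex}. By
\re{linear} their total contribution to $[M_m:\La^{(q)}]$ is at least
$-O(q^n)$. Summing over all $\alpha$ and using \re{simplex} we obtain
$$[M_m:\La^{(q)}]\geq q\,|P|\sum_{\xi\in\Ga}
\Big(g(\xi)-\frac{v(J(\xi))}{n+1}\Big)-O(q^n).$$
It remains to add \re{content}.
\end{pf}

\subsection{Conditions at points}
Now let $\kk=\overline{\F}_p$ with $p>D$. Choose a finite field over which
$X$, $\cO(1)$ and $w$ are defined, and let $q$ run over the powers of its
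cardinality. Raising coordinates to the power $q$ defines a $\kk$-morphism
$\phi:X\to X$. Since $X$ is smooth, $\phi$ is finite and flat of
degree~$q^n$.

\begin{Lemma}\label{L:amplify} Suppose that a map of vector bundles
$$\psi:\phi_*\cO(kq)\to\bigoplus_{i=1}^{q^n}\cO(e_i)$$
is an isomorphism at the centers of the points $\phi(\xi)$, $\xi\in\Ga$.
Then
$$[S_{kq}\otimes\fo:\La^{(q)}]\leq q\sum_ih_{e_i}(g).$$
\end{Lemma}

\begin{pf} Choose a basis $s_1,\dots,s_{N_e}$ of $S_e$ defined over
$\F_q$. By the Smith normal form, $h_e(g)$ is the maximum of $-v(\mu)$
over all minors $\mu$ of the matrix $(\pi^{-g(\xi)}s_j(\xi))$, the empty
minor being $1$. Replacing $\xi$ by $\phi(\xi)$ and $g$ by $qg$ raises all
entries, and hence all minors, to the power $q$. Therefore the lattice
$$\La'_e=\{s\in S_e\otimes\fo\ |\ v(s(\phi(\xi)))\geq qg(\xi)
\text{ for all }\xi\in\Ga\}$$
has index $qh_e(g)$.

The components of $\psi$ give linear maps $\psi_i:S_{kq}\to S_{e_i}$. It
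is enough to show that $s\in S_{kq}\otimes\fo$ lies in $\La^{(q)}$
whenever $\psi_i(s)\in\La'_{e_i}$ for all $i$. Let $Z\subset X_\fo$ be the
scheme-theoretic preimage under $\phi$ of the $\fo$-point $\phi(\xi)$. The
fiber of $\phi_*\cO(kq)$ at this point is $H^0(Z,\cO(kq))$, and $\psi$
identifies it with $\fo^{q^n}$. So the restriction of $s$ to $Z$ is
divisible by $\pi^{qg(\xi)}$. Near $\xi$ the ideal of $Z$ is generated by
the $q$-th powers of functions vanishing on $\xi$. Hence $Z$ contains
$\operatorname{Spec}\fo[[u]]/(u_1,\dots,u_n)^q$, and the lemma follows.
\end{pf}

Fix an integer $b\geq 0$ such that $\omega_X^{-1}(b-n)$ is ample. For
$X=\PP^n$ we can take $b=0$.

\begin{Def} An integer $k\geq d_0$ is {\it admissible} if either
$X=\PP^n$ and $k=d_0+n$, or
\begin{equation}\label{e:admissible}
N_{d_0}\,(N_{k+b}-N_{k+b-d_0})\leq\frac{k^n\deg X}{n!}.
\end{equation}
\end{Def}

The left side of \re{admissible} is $O(k^{n-1})$, so for given $X$ and
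$d_0$ all large $k$ are admissible.

\begin{Th}\label{T:frobenius} Let $\kk=\overline{\F}_p$, $p>D$. Let $g$ be
a weight and $1\leq k\leq d_1$. Then
\begin{enumerate}
\item $\displaystyle h_{k+b}(g)\geq
\frac{k^n}{n!\,d_1\cdots d_n}\,B_k(g)$,
\item $\displaystyle h_{d_0}(g)\geq\frac{N_{d_0}}{D}\,B_k(g)$ if $k$ is
admissible.
\end{enumerate}
\end{Th}

\begin{pf} (1) By duality for the finite flat map $\phi$,
$$\mathcal H=\mathcal{H}om\big(\phi_*\cO(kq),\cO(k+b)\big)\cong
\phi_*\big(\omega_X\otimes\omega_X^{-1}(b)^{\otimes q}\big).$$
For $1\leq i\leq n$ and large $q$ Serre vanishing gives
$$H^i(X,\mathcal H(-i))=
H^i\big(X,\omega_X\otimes\omega_X^{-1}(b-i)^{\otimes q}\big)=0.$$
So $\mathcal H$ is $0$-regular, and hence globally generated. Since $\kk$
is infinite, $q^n$ general sections of $\mathcal H$ form a frame at any
given finite set of points. Thus \rl{amplify} applies with all $e_i=k+b$.
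Combine it with \rp{jets}, divide by $q^{n+1}$, and let $q\to\infty$.

(2) First let $X=\PP^n$ and $k=d_0+n$. The monomials $x^a$ with
$0\leq a_i<q$ form a basis of $S$ over $\kk[x_0^q,\dots,x_n^q]$. This
splits $\phi_*\cO(kq)$ into the line bundles $\cO(k-|a|/q)$, where $a$
runs over those exponents for which $q$ divides $|a|$. Since
$|a|/q\leq n$, all the degrees $e_i$ are at least $d_0$. By \rl{amplify}
and \rl{monotone}
$$[S_{kq}\otimes\fo:\La^{(q)}]\leq
q\,\frac{h_{d_0}(g)}{N_{d_0}}\sum_iN_{e_i}
=q\,\frac{h_{d_0}(g)}{N_{d_0}}\,N_{kq}.$$
As $N_{kq}=(kq)^n/n!+O(q^{n-1})$, the claim follows from \rp{jets}.

Now assume \re{admissible}. Write $\La_{d_0}(g)=\pi^\gamma\La'$, where
$\gamma\geq 0$ is the largest number for which
$\La'\subset S_{d_0}\otimes\fo$. Put
$$h'=[S_{d_0}\otimes\fo:\La'],\qquad
g'(\xi)=\min_{s\in\La'}v(s(\xi)).$$
Then $g\leq g'+\gamma$, so that
$$h_{d_0}(g)=h'+N_{d_0}\gamma,\qquad B_k(g)\leq B_k(g')+D\gamma.$$
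It suffices to prove $N_{d_0}B_k(g')\leq Dh'$. Since
$\pi^{h'}w^{d_0}\in\La'$, we have $g'\leq h'$. Choose $s\in\La'$ that is
non-zero modulo the maximal ideal. Then $\La_{k+b}(g')$ contains both
$\pi^{h'}(S_{k+b}\otimes\fo)$ and $s\cdot(S_{k+b-d_0}\otimes\fo)$. The
latter is a direct summand of $S_{k+b}\otimes\fo$, because $X$ is
irreducible. Hence
$$h_{k+b}(g')\leq(N_{k+b}-N_{k+b-d_0})\,h'
\leq\frac{k^n\deg X}{n!\,N_{d_0}}\,h'.$$
Comparing this with part (1) for $g'$ completes the proof.
\end{pf}

\section{Log canonical threshold}\label{S:lct}

We can now prove the main results. We keep the notation $N_e$, $D$, $b$,
and the notion of an admissible integer.

\begin{Th}\label{T:main1} Let $X$ be a smooth complex projective variety
of dimension $n$, and $R$ the resultant of forms of degrees
$d_0\leq\dots\leq d_n$ on $X$.
\begin{enumerate}
\item If $d_0>b$ then
$$\Big(1-\frac{b}{d_0}\Big)^{n+1}\frac{d_0^{\,n}}{n!\,d_1\cdots d_n}
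\ \leq\ \lct(R)\ \leq\ \frac{N_{d_0}}{D}.$$
In particular,
$$\lct(R)=\frac{d_0^{\,n}}{n!\,d_1\cdots d_n}
\Big(1+O\Big(\frac 1{d_0}\Big)\Big),$$
where the implied constant depends only on $X$ and $\cO(1)$.
\item If there is an admissible $k\leq d_1$ then $\lct(R)=N_{d_0}/D$.
\end{enumerate}
\end{Th}

\begin{pf} The exceptional divisor of the blow-up of $\{F_0=0\}$ in $V$
has log discrepancy $N_{d_0}$, and $R$ has order $D$ along it. By \re{lct}
we always have $\lct(R)\leq N_{d_0}/D$.

For the lower bounds let $E\subset Y$ be a divisor over $V$. After
shrinking $Y$ we may assume that it has \'etale coordinates $y_j$ with
$E=\{y_1=0\}$, and that the Jacobian of $\rho$ and $R\circ\rho$ are powers
of $y_1$ times units. These data, together with $X$ and $R$, are defined
over a finitely generated subring of $\C$ containing $1/D!$. Reduce modulo
a general maximal ideal of this ring and extend scalars to
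$\overline{\F}_p$. Then $p>D$, the variety $X$ stays smooth and
irreducible, $\cO(1)$ stays very ample, $\omega_X^{-1}(b-n)$ stays ample,
and $R$ reduces to the resultant. The finitely many numbers $N_e$ that
occur in the statement and in $\dim V$ do not change. Any component of the
reduction of $E$ has the same $A(E)$ and $\ord_ER$. So it is enough to
bound $A(E)/\ord_ER$ when $\kk=\overline{\F}_p$.

Let $g_0,\dots,g_n$ be the weights of \rt{weights}. When we add the
numbers $B_k(g_i)$ the Jacobians cancel. By \re{poisson}
\begin{equation}\label{e:cancel}
\sum_{i=0}^nB_k(g_i)=k\,v(C)+\sum_{\xi\in\Ga}v(f_0(\xi))
\ \geq\ \min\Big(1,\frac{k}{d_0}\Big)\ord_ER.
\end{equation}
For (1) take $k=d_0-b$. By \rt{weights}, part (1) of \rt{frobenius}, and
\re{cancel},
$$A(E)\geq\sum_{i=0}^nh_{d_0}(g_i)\geq
\frac{k^n}{n!\,d_1\cdots d_n}\cdot\frac{k}{d_0}\,\ord_ER.$$
The asymptotic formula follows, since
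$N_{d_0}=d_0^{\,n}\deg X/n!+O(d_0^{\,n-1})$. For (2) take $k$ admissible.
Then $k\geq d_0$, and part (2) of \rt{frobenius} gives
$A(E)\geq(N_{d_0}/D)\ord_ER$ in the same way.
\end{pf}

For projective space $b=0$ and $k=d_0+n$ is admissible. We obtain the
result announced in the introduction.

\begin{Th}\label{T:main2} Let $R$ be the resultant of $n+1$ forms of
degrees $d_0\leq\dots\leq d_n$ in $n+1$ variables. Then
$$\frac{d_0^{\,n}}{n!\,d_1\cdots d_n}\ \leq\ \lct(R)\ \leq\
\frac{1}{d_1\cdots d_n}\binom{n+d_0}{n}.$$
If $d_1\geq d_0+n$ the second inequality is an equality.
\end{Th}

When all the degrees equal $d$, the resultant is the Chow form of $X$ in
the embedding given by $\cO(d)$. If $X$ is the toric variety of a smooth
polytope $P$, it is the sparse resultant of $n+1$ Laurent polynomials with
Newton polytope $dP$.

\begin{Cor} For every smooth complex projective variety $X$ of dimension
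$n$ the log canonical threshold of the Chow form of $(X,\cO(d))$ is
$1/n!+O(1/d)$.
\end{Cor}

\begin{Cor}\label{C:padic} Let $d_0+n\leq d_1\leq\dots\leq d_n$ and
$c=\binom{n+d_0}{n}/(d_1\cdots d_n)$. Fix a prime $p$. The proportion of
systems of forms of these degrees in $n+1$ variables over $\Z/p^m\Z$ whose
resultant is zero equals $p^{-cm+o(m)}$ as $m\to\infty$.
\end{Cor}

\begin{pf} A log resolution over $\Q$ shows that $|R|_p^{-s}$ is
integrable over the systems with coefficients in $\Z_p$ for
$0<s<\lct(R)=c$ (see \cite{I}). So the proportion is $O(p^{-sm})$ for
every $s<c$. On the other hand, $p^m$ divides $R$ whenever
$p^{\lceil m/D\rceil}$ divides $F_0$.
\end{pf}

\begin{Rem} Some condition on the degrees is needed for the equality in
\rt{main2}. Suppose that exactly $r$ of the degrees equal $d_0$. The
systems in which $F_0$ is a linear combination of $F_1,\dots,F_{r-1}$ have
codimension $N_{d_0}-r+1$, and $R$ vanishes to order $D$ along them. Hence
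$\lct(R)\leq(N_{d_0}-r+1)/D$. We do not know whether on $\PP^n$ this bound
is always the exact value. For equal degrees that would give
$\big(\binom{n+d}{n}-n\big)/d^n$.
\end{Rem}

\section{Poles of the toric residue}\label{S:residue}

Let $X$ be a complex projective toric variety of dimension $n$, possibly
singular. Fix semiample degrees $\alpha_0,\dots,\alpha_n$ whose polytopes
$P_0,\dots,P_n$ are $n$-dimensional. Let $V$ be the space of systems
$F=(F_0,\dots,F_n)$ of these degrees. We identify $F_i$ with a Laurent
polynomial $f_i$ supported on $P_i$. A polynomial $H$ of the critical
degree corresponds to a Laurent polynomial $h$ supported in the interior
of $P_0+\dots+P_n$.

For generic $F$ the common zeros $\xi$ of $F_1,\dots,F_n$ are simple and
lie in the torus, and the toric residue is
\begin{equation}\label{e:sum}
\Res_F(H)=\pm\sum_\xi\frac{h(\xi)}{f_0(\xi)J^T(\xi)},\qquad
J^T=\det\Big(x_j\frac{\p f_i}{\p x_j}\Big)_{1\leq i,j\leq n}
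\end{equation}
(see \cite{CCD}, \cite{CaD}). We regard it as a rational function on $V$.

\begin{Th}\label{T:residue} Suppose that $F\mapsto\Res_F(H)$ is not
identically zero. Then $\ord_E\Res_F(H)\geq-A(E)$ for every divisor $E$
over $V$. For $r>0$ the function $|\Res_F(H)|^r$ is locally integrable on
$V$ if and only if $r<2$.
\end{Th}

\begin{pf} Apply \rp{derivations} to the splitting field of the roots
$\xi$, and fix one root. Evaluation at $\xi$ maps $V\otimes\fo$ onto the
lattice
$$L=\bigoplus_{i=0}^n\pi^{\mu_i}\fo,\qquad
\mu_i=\min_{a\in P_i\cap\Z^n}v(\xi^a).$$
Write the chain rule \re{chain} with the vector fields $x_j\,\p/\p x_j$ in
place of $\p/\p z_j$. Their coefficients are $\p\xi_j/\xi_j\in\fo$. As in
the proof of \rt{weights}, the image of $\Theta$ lies in a lattice $L_\xi$
spanned by vectors with determinant $\pm f_0(\xi)J^T(\xi)$. Therefore
$$A(E)=[V\otimes\fo:\Theta]\geq[L:L_\xi]
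=v\big(f_0(\xi)J^T(\xi)\big)-\sum_{i=0}^n\mu_i.$$
Since $h$ is supported on $P_0+\dots+P_n$, we have
$v(h(\xi))\geq\sum\mu_i$. So every term of \re{sum} has valuation at least
$-A(E)$.

It follows that $A(E)+c\ord_E\Res_F(H)>0$ for $0<c<1$, which gives
integrability for $r<2$. Finally, the residue is homogeneous of degree
$-1$ in $F_0$. So it has a pole along a hypersurface, and is not locally
in $L^r$ for $r\geq 2$.
\end{pf}

Thus for large dilates of a smooth polytope the function $1/R$ is locally
in $L^r$ only up to about $r=2/n!$, while every toric residue with this
denominator is in $L^r$ for all $r<2$. The numerator of the residue
absorbs all the singularities of the resultant beyond the logarithmic
ones.

\end{document}
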